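\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Var}{Var}

\title[K3 surfaces of degree 12 via Clifford multiplication]{K3 surfaces of degree 12 in the Grothendieck ring of varieties: a proof via Clifford multiplication}
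\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito, Miura, Okawa, and Ueda that a very general K3 surface $X$ of degree 12 has a non-isomorphic Fourier--Mukai partner $Y$ with $([X]-[Y]) \cdot \bL^3 = 0$ in the Grothendieck ring of varieties. Starting from Mukai's description of the pair, the proof uses only linear algebra. It yields the sharper equality $([X]-[Y]) \cdot \bL = 0$, which Hassett and Lai obtained with the aid of a computer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two smooth complex projective varieties $X$ and $Y$ are called \emph{Fourier--Mukai partners} when their bounded derived categories of coherent sheaves are equivalent. One can also compare them in the \emph{Grothendieck ring of varieties} $K_0(\Var/\bC)$. This ring is generated by classes of varieties, subject to $[X] = [Z] + [X \setminus Z]$ for closed $Z \subset X$ and to $[X][Y] = [X \times Y]$. Write $\bL = [\bA^1]$. The following problem goes back to \cite{IMOU,KS}.

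\begin{problem} \label{pb:DL}
For which Fourier--Mukai partners $X$ and $Y$ is $[X]-[Y]$ killed by a power of $\bL$, and which power is needed?
\end{problem}

The first examples were Calabi--Yau 3-folds, starting with the work of Borisov \cite{Bor}. For K3 surfaces of degree 12, Mukai \cite{Muk88,Muk99} described a general $X$ and a partner $Y$ as mutually orthogonal linear sections of the spinor tenfold $\OG(5,10) \subset \bP^{15}$ and of its projective dual. Three approaches to Problem \ref{pb:DL} for these surfaces are known to us, and each passes through a second model of the pair.

\begin{enumerate}
\item
The main theorem of Ito, Miura, Okawa, and Ueda \cite{IMOU} gives $([X]-[Y]) \cdot \bL^3 = 0$. They prove this equality for zero loci of sections of vector bundles on $\OG(4,8)$. Most of the work lies in identifying these zero loci with Mukai's pair, which takes Tits transforms, computations in Weyl groups, the Bott--Borel--Weil theorem, and triality.

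\item
Hassett and Lai \cite[Theorem 4.1]{HL} obtain $([X]-[Y]) \cdot \bL = 0$ from a Cremona transformation of $\bP^4$ whose base locus is a singular projection of $X$. The construction rests on a computer calculation over $\mathbb{F}_7$.

\item
Kapustka and Rampazzo \cite{KR} study pairs of K3 surfaces in 5-dimensional quadrics, for which $([X]-[Y]) \cdot \bL^2 = 0$ was noted in \cite{IMOU}. Using the cohomology of Ottaviani bundles and lattice theory, they show that these are general K3 surfaces of degree 12 together with their partners.
\end{enumerate}

The purpose of this paper is to prove the following theorem directly in Mukai's model.

\begin{theorem} \label{th:main}
A general complex K3 surface $X$ of degree 12 has a Fourier--Mukai partner $Y$ such that
\begin{align} \label{eq:main}
 ([X]-[Y]) \cdot \bL = 0 \in K_0(\Var/\bC),
\end{align}
and such that $Y \not\simeq X$ whenever $X$ has Picard number one. In particular, a very general $X$ has a non-isomorphic Fourier--Mukai partner $Y$ with $([X]-[Y]) \cdot \bL^3 = 0$.
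\end{theorem}

\begin{remark}
The assertion $Y \not\simeq X$ is proved in \cite{IMOU,HL} under the same assumption on the Picard number. It cannot hold on a Zariski dense open subset of the moduli space, since K3 surfaces of Picard number 20 are dense there and have no partners other than themselves (see \cite[Section 1]{HLOY}).
\end{remark}

The idea is to count the solutions of the equation $vs = 0$, where $v$ is a vector in the 10-dimensional quadratic space and $s$ is a spinor in the linear span of $X$. The equation is linear in each variable. Solving for $s$ shows that the count does not change when $X$ is replaced by $Y$. Solving for $v$ shows that $[X]$ enters the count with coefficient $\bL + \bL^2 + \bL^3 + \bL^4$. If $v$ is confined to a general hyperplane, the coefficient becomes $\bL + \bL^2 + \bL^3$. The first coefficient minus $\bL$ times the second is $\bL$.

The variety of solutions is not new. The closest earlier work is that of Kuznetsov \cite[Section 4]{Kuz}, who describes the blow-up of a projective space along a linear section of $\OG(5,10)$ as a piecewise projective bundle over the 8-dimensional quadric, and uses this to compute Chow motives of sections of codimension at most 5. The underlying rational map to the quadric appears already in \cite{RS}. Computing the class of an incidence variety in two ways is the method of \cite{Bor}, which Manivel \cite{Man} applied to intersections of two spinor tenfolds. What we add is the comparison of the fibers for two orthogonal sections, and the second count over a hyperplane.

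In Section \ref{sc:spinors}, we recall Clifford multiplication and prove the one classical fact on spinors that we need. In Section \ref{sc:sections}, we prove \eqref{eq:main} for the sections of $\OG(5,10)$ by any pair of orthogonal copies of $\bP^7$, with no hypothesis of smoothness or transversality. The proofs in these two sections are self-contained. In Section \ref{sc:duality}, we deduce Theorem \ref{th:main} by quoting the same results of \cite{Muk88,Muk99,HLOY} as \cite{IMOU} does. None of these results involves the Grothendieck ring. The results of \cite{IMOU} on abelian varieties are independent of the above and are not discussed here.

\subsection*{Notation and conventions}
We work over $\bC$. Varieties may be reducible, and locally closed subsets carry the reduced structure. The projectivization $\bP(E)$ parametrizes lines in $E$. Orthogonal complements are denoted by $\perp$.

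\section{Spinors and $\OG(5,10)$} \label{sc:spinors}

The material in this section is classical \cite{Che,Igu}. Let $W$ be a vector space with basis $e_1, \dots, e_5$, let $f_1, \dots, f_5$ be the dual basis, and put $\Omega = e_1 \wedge \dots \wedge e_5$. We equip $V = W \oplus W^\vee$ with the quadratic form $q(w+f) = f(w)$ and the bilinear form $b(v,v') = q(v+v') - q(v) - q(v')$. The space of spinors is
\begin{align}
 S = \textstyle\bigwedge W = S_+ \oplus S_-, \qquad
 S_+ = \bigwedge^{\mathrm{even}} W, \qquad
 S_- = \bigwedge^{\mathrm{odd}} W,
\end{align}
where $\dim S_\pm = 16$. The \emph{Clifford multiplication} $(w+f)s = w \wedge s + \iota_f s$, where $\iota_f$ is the contraction, embeds $V$ into $\End S$. Vectors send $S_\pm$ to $S_\mp$ and satisfy
\begin{align} \label{eq:clifford}
 v^2 = q(v), \qquad vv' + v'v = b(v,v').
\end{align}

Let $s \mapsto s^\dagger$ be the anti-automorphism of $\bigwedge W$ fixing $W$, which acts on $\bigwedge^k W$ by $(-1)^{k(k-1)/2}$. Define $\pair{s}{t}$ as the coefficient of $\Omega$ in $s^\dagger \wedge t$. This form is symmetric since $\Omega^\dagger = \Omega$, and it makes $S_+$ and $S_-$ dual to each other. Every vector is self-adjoint:
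\begin{align} \label{eq:adjoint}
 \pair{vs}{t} = \pair{s}{vt}.
\end{align}
For $v \in W$ this is the identity $(v \wedge s)^\dagger = s^\dagger \wedge v$. For $v = f \in W^\vee$ we may assume $\deg s = k$ and $\deg t = 6-k$, and then it follows from $\iota_f(s^\dagger \wedge t) = 0$ and $(\iota_f s)^\dagger = (-1)^{k-1} \iota_f(s^\dagger)$.

For a non-zero spinor $s$, the subspace
\begin{align}
 U_s = \{ v \in V \mid vs = 0 \}
\end{align}
is isotropic by \eqref{eq:clifford}.

\begin{lemma} \label{lm:spinor}
Each non-zero element $s$ of $S_+$ or $S_-$ satisfies one of the following.
\begin{enumerate}
\item $\dim U_s = 5$, and $\pair{vs}{s} = 0$ for all $v \in V$.
\item $\dim U_s = 1$, and $\pair{vs}{s} = 0$ if and only if $v \in U_s^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be an isometry of $S$ with $gVg^{-1} = V$. Conjugation by $g$ preserves $q$ by \eqref{eq:clifford}, so the assertions for $s$ and for $gs$ are equivalent. By \eqref{eq:clifford} and \eqref{eq:adjoint}, the following operators are such isometries:
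\begin{align*}
 g &= e_i + f_i, & g^{-1} &= g, & gvg^{-1} &= b(g,v)g - v, \\
 g &= 1 + a e_i e_j, & g^{-1} &= 1 - a e_i e_j, & gvg^{-1} &= v + a\, b(e_j,v) e_i - a\, b(e_i,v) e_j.
\end{align*}
Here $a \in \bC$ and $i \ne j$. The operator $e_i + f_i$ permutes the monomials up to sign, by inserting or deleting $e_i$. Applying some of these and rescaling, we may assume that $s$ is even with constant term $1$. Operators of the second kind then remove the terms of degree 2 one at a time. Thus we may assume $s = 1 + \iota_\varphi \Omega$ for some $\varphi \in W^\vee$. For $v = w + f$ we get
\begin{align}
 vs = w + \iota_f \iota_\varphi \Omega + \varphi(w) \Omega, \qquad
 \pair{vs}{s} = 2 \varphi(w) = 2 b(\varphi, v).
\end{align}
The three terms of $vs$ have degrees 1, 3, and 5, so $vs = 0$ if and only if $w = 0$ and $f \wedge \varphi = 0$. If $\varphi = 0$, then $U_s = W^\vee$ and (1) holds. Otherwise $U_s = \bC \varphi$ and (2) holds.
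\end{proof}

Spinors of type (1) are called \emph{pure}. They form closed subvarieties
\begin{align}
 \Sigma_\pm = \{ [s] \in \bP(S_\pm) \mid \pair{vs}{s} = 0 \text{ for all } v \in V \}.
\end{align}
These are the spinor tenfold $\OG(5,10) \subset \bP^{15}$ and its projective dual (see e.g.\ \cite[Section 1]{IM}).

\section{Orthogonal linear sections of $\OG(5,10)$} \label{sc:sections}

Let $K_+ \subset S_+$ be any subspace of dimension 8, and let $K_- \subset S_-$ be its annihilator, which also has dimension 8. Fix $u \in V$ with $q(u) = 1$, and set
\begin{align}
 X_\pm = \Sigma_\pm \cap \bP(K_\pm), \qquad
 R_\pm = \{ [s] \in \bP(K_\pm) \mid \pair{us}{s} = 0 \},
\end{align}
so that $X_\pm \subset R_\pm \subset \bP(K_\pm) \simeq \bP^7$.

\begin{lemma} \label{lm:dual}
\leavevmode
\begin{enumerate}
\item For every non-zero $v \in V$, one has $\dim (K_+ \cap \ker v) = \dim (K_- \cap \ker v)$.
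\item The varieties $R_+$ and $R_-$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q(v) \ne 0$, then $\ker v = 0$. Assume $q(v) = 0$ and put $A_\pm = S_\pm \cap \ker v$. Since $v^2 = 0$ and $vv' + v'v = 1$ for some $v' \in V$, we have $A_+ = vS_-$. Hence $A_-$ is the annihilator of $A_+$ by \eqref{eq:adjoint}. A non-isotropic vector in $v^\perp$ is invertible and anticommutes with $v$, so it exchanges $A_+$ and $A_-$. It follows that $\dim A_\pm = 8$. As $K_- \cap A_-$ is the annihilator of $K_+ + A_+$, we obtain
\begin{align}
 \dim (K_- \cap A_-) = 16 - \dim (K_+ + A_+) = \dim (K_+ \cap A_+).
\end{align}

(2) The radical of the symmetric form $\pair{us}{t}$ on $K_\pm$ is $\{ s \in K_\pm \mid us \in K_\mp \}$. The involution $u$ exchanges the two radicals. Hence $R_+$ and $R_-$ are defined in $\bP^7$ by quadratic forms of the same rank.
\end{proof}

\begin{proposition} \label{pr:main}
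The equality $([X_+] - [X_-]) \cdot \bL = 0$ holds in $K_0(\Var/\bC)$.
\end{proposition}

\begin{proof}
Let $\cE \to \cF$ be a map of vector bundles on a variety $B$. Over the locally closed subset $B_d$ where the kernel on the fibers has dimension $d$, these kernels form a vector bundle. Therefore the variety $Z \subset \bP(\cE)$ of lines contained in the kernels has the class
\begin{align} \label{eq:strata}
 [Z] = \sum_{d \ge 1} [B_d] [\bP^{d-1}].
\end{align}

For $T = V$ and for $T = u^\perp$, consider
\begin{align}
 Z_\pm(T) = \{ ([v],[s]) \in \bP(T) \times \bP(K_\pm) \mid vs = 0 \}
\end{align}
together with the projections
\begin{equation}
\begin{gathered}
\xymatrix{
 & Z_+(T) \ar[ld] \ar[rd] & & Z_-(T) \ar[ld] \ar[rd] & \\
 \bP(K_+) & & \bP(T) & & \bP(K_-).
}
\end{gathered}
\end{equation}
Formula \eqref{eq:strata} applies to each of them, since Clifford multiplication gives maps $K_\pm \otimes \cO \to S_\mp \otimes \cO(1)$ on $\bP(T)$ and $T \otimes \cO \to S_\mp \otimes \cO(1)$ on $\bP(K_\pm)$.

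The fiber of $Z_\pm(T)$ over $[v] \in \bP(T)$ is $\bP(K_\pm \cap \ker v)$. By Lemma \ref{lm:dual}(1), the strata of $\bP(T)$ are the same for both signs, so that
\begin{align} \label{eq:equal}
 [Z_+(T)] = [Z_-(T)].
\end{align}

The fiber over $[s] \in \bP(K_\pm)$ is $\bP(U_s \cap T)$, which we read off from Lemma \ref{lm:spinor}. For $T = V$, it is $\bP^4$ over $X_\pm$ and a point elsewhere. For $T = u^\perp$, it is $\bP^3$ over $X_\pm$, because the non-isotropic vector $u$ does not lie in $U_s^\perp = U_s$. It is a point over $R_\pm \setminus X_\pm$, and it is empty outside $R_\pm$. Thus
\begin{align}
 [Z_\pm(V)] &= [\bP^7] + (\bL + \bL^2 + \bL^3 + \bL^4) [X_\pm], \label{eq:first} \\
 [Z_\pm(u^\perp)] &= [R_\pm] + (\bL + \bL^2 + \bL^3) [X_\pm]. \label{eq:second}
\end{align}
Subtracting $\bL$ times \eqref{eq:second} from \eqref{eq:first}, we find
\begin{align}
 \bL [X_\pm] = [Z_\pm(V)] - \bL [Z_\pm(u^\perp)] + \bL [R_\pm] - [\bP^7].
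\end{align}
By \eqref{eq:equal} and Lemma \ref{lm:dual}(2), no term on the right depends on the sign.
\end{proof}

\section{Mukai duality and derived equivalence} \label{sc:duality}

For a polarized K3 surface $(X,h)$, let $\cM_X(r,h,t)$ denote the moduli space of $h$-stable sheaves of rank $r$, first Chern class $h$, and Euler characteristic $r+t$. We use the following two known results.

\begin{theorem}[{\cite[Theorem 0.3]{Muk88}, \cite[Example 1.3]{Muk99}; see also \cite[Section 4]{IM}}] \label{th:Mukai}
For a general $K_+ \in \G(8, S_+)$, the section $X_+$ with its hyperplane class $h$ is a polarized K3 surface of degree 12, and $X_- \simeq \cM_{X_+}(2,h,3)$. A general polarized K3 surface of degree 12 arises as $(X_+, h)$ in this way.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3 and Proposition 2.2]{HLOY}}] \label{th:HLOY}
Let $(X,h)$ be a polarized K3 surface with $h^2 = 2rt$, where $r$ and $t$ are coprime positive integers.
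\begin{enumerate}
\item (Mukai) The space $\cM_X(r,h,t)$ is a Fourier--Mukai partner of $X$.
\item Suppose that $\Pic X = \bZ h$, and let $r'$ and $t'$ be coprime positive integers with $r't' = rt$. If $\cM_X(r',h,t') \simeq \cM_X(r,h,t)$, then $r' = r$ or $r' = t$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $X = X_+$ as in Theorem \ref{th:Mukai}, and put $Y = X_- \simeq \cM_X(2,h,3)$. Then $Y$ is a Fourier--Mukai partner of $X$ by Theorem \ref{th:HLOY}(1), and Proposition \ref{pr:main} gives \eqref{eq:main}. Sending a point $x$ to the twisted ideal sheaf $\cI_x(h)$ identifies $X$ with $\cM_X(1,h,6)$. Since $1 \notin \{2,3\}$, Theorem \ref{th:HLOY}(2) shows that $Y \not\simeq X$ if $X$ has Picard number one, as a very general $X$ does.
\end{proof}

\begin{remark}
As observed in \cite{HL}, the factor $\bL$ in \eqref{eq:main} cannot be dropped when $X \not\simeq Y$. Indeed, $[X] = [Y]$ would make $X$ and $Y$ stably birational by \cite{LL}, and stably birational K3 surfaces are isomorphic.
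\end{remark}

\begin{thebibliography}{HLOY03}

\bibitem[Bor18]{Bor}
L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. \textbf{27} (2018), 203--209.

\bibitem[Che54]{Che}
C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, New York, 1954.

\bibitem[HL18]{HL}
B.~Hassett and K.-W.~Lai, \emph{Cremona transformations and derived equivalences of K3 surfaces}, Compos. Math. \textbf{154} (2018), 1508--1533.

\bibitem[HLOY03]{HLOY}
S.~Hosono, B.~H.~Lian, K.~Oguiso, and S.-T.~Yau, \emph{Fourier--Mukai partners of a K3 surface of Picard number one}, Vector bundles and representation theory, Contemp. Math., vol.~322, Amer. Math. Soc., 2003, pp.~43--55, arXiv:math/0211249.

\bibitem[Igu70]{Igu}
J.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. \textbf{92} (1970), 997--1028.

\bibitem[IM04]{IM}
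A.~Iliev and D.~Markushevich, \emph{Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7}, Adv. Geom. \textbf{4} (2004), 287--318, arXiv:math/0209094.

\bibitem[IMOU20]{IMOU}
A.~Ito, M.~Miura, S.~Okawa, and K.~Ueda, \emph{Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties}, Selecta Math. (N.S.) \textbf{26} (2020), arXiv:1612.08497.

\bibitem[KR22]{KR}
M.~Kapustka and M.~Rampazzo, \emph{Mukai duality via roofs of projective bundles}, Bull. Lond. Math. Soc. \textbf{54} (2022), arXiv:2001.06385.

\bibitem[KS18]{KS}
A.~Kuznetsov and E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. (N.S.) \textbf{24} (2018), 3475--3500.

\bibitem[Kuz18]{Kuz}
A.~Kuznetsov, \emph{On linear sections of the spinor tenfold, I}, Izv. Math. \textbf{82} (2018), arXiv:1801.00037.

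\bibitem[LL03]{LL}
M.~Larsen and V.~A.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[Man19]{Man}
L.~Manivel, \emph{Double spinor Calabi--Yau varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~2.

\bibitem[Muk88]{Muk88}
S.~Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le 10$}, Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, Tokyo, 1988, pp.~357--377.

\bibitem[Muk99]{Muk99}
S.~Mukai, \emph{Duality of polarized K3 surfaces}, New trends in algebraic geometry (Warwick, 1996), London Math. Soc. Lecture Note Ser., vol.~264, Cambridge Univ. Press, 1999, pp.~311--326.

\bibitem[RS00]{RS}
K.~Ranestad and F.-O.~Schreyer, \emph{Varieties of sums of powers}, J. Reine Angew. Math. \textbf{525} (2000), 147--181.

\end{thebibliography}

\end{document}
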